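\documentclass[aps,prl,reprint,groupedaddress]{revtex4-2}
\usepackage{amsmath, amsfonts, amssymb}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact Entanglement Entropy Within and Beyond the Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the de Sitter correction to the entanglement entropy of a sphere for a free massless scalar field in the Bunch-Davies vacuum. The result holds to all orders in the Hubble constant $H$, for subhorizon and superhorizon radii alike. In each angular-momentum sector, the determinant that encodes the entanglement spectrum is exactly linear in $H^2$, and we obtain its continuum limit in closed form. The known term proportional to $\ln L$, with $L$ the size of the overall system, is the first in a series whose resummation grows as $\frac12\ln\ln L$.
\end{abstract}

\maketitle

\section{Introduction}

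Inflation stretches the vacuum fluctuations of light fields to cosmological scales, where they seed the observed structure \cite{Mukhanov}. After leaving the horizon, each mode is driven into a strongly squeezed state \cite{Grishchuk,Polarski}. Its correlators are then well described by classical statistics, although the state remains pure. The entanglement entropy of a region of space measures what the squeezing does to the quantum correlations. We study it for a massless, minimally coupled scalar field in the Bunch-Davies vacuum of $(3+1)$-dimensional de Sitter space. The region is a ball of comoving radius $R$ and physical radius $R_p$ at conformal time $\tau$. The expansion enters through the parameter
\begin{equation}
x=H^2R_p^2=\frac{R^2}{\tau^2}.
\end{equation}

In flat space the entropy obeys an area law \cite{Bombelli,Srednicki}, with the universal correction $-\frac1{90}\ln(R/\epsilon)$, where $\epsilon$ is the UV cutoff \cite{Solodukhin,Lohmayer}. In de Sitter space three regimes have been studied separately. For $x=1$ one can use the thermodynamics of the static patch \cite{Dowker,Anninos}. For $x\gg1$ Maldacena and Pimentel extracted the coefficient of $\ln x$ for a massive field, and reached the massless case by continuation in the mass \cite{MP}. For $x\ll1$ Boutivas, Katsinis, Pastras and Tetradis extended the lattice method of Srednicki and calculated the first order in $x$ \cite{Numerical,Probe}.

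In the last approach the field is confined to a sphere of radius $L\gg R$ and decomposed into sectors of fixed angular momentum, so that
\begin{equation}\label{eq:sum}
S^{\rm dS}-S^{\rm flat}=\sum_{\ell\ge0}(2\ell+1)\,\Delta S_\ell .
\end{equation}
The main result of \cite{Probe} is
\begin{equation}\label{eq:source}
\Delta S_0=\left(\frac13\ln\frac{L}{2\pi R}+\frac49\right)x+O(x^2).
\end{equation}
It shows that the entropy is sensitive to the size of the overall system, even if the latter exceeds the Hubble radius. However, the expansion fails when the subsystem approaches the horizon, or when $L$ is exponentially large. The sectors with $\ell\geq1$ were treated numerically \cite{Numerical}, and the general form of the UV-finite terms was not accessible with that method \cite{Sphere}. Other results at general radii concern entropic inequalities \cite{Abate}, or subsystems made of a few smeared modes \cite{Ribes}. We are not aware of a calculation of the entropy of the ball that connects the three regimes.

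In this work we perform this calculation. For $\ell\ge1$ and any $x$ we find
\begin{equation}\label{eq:main}
\begin{gathered}
\Delta S_\ell=\psi(\nu_\ell+1)-\frac12\ln\left[\nu_\ell(\nu_\ell+1)\right],\\
\nu_\ell(\nu_\ell+1)=\frac{\ell(\ell+1)}{x},\qquad \nu_\ell>0,
\end{gathered}
\end{equation}
where $\psi$ is the digamma function. The $\ell=0$ sector is given by the single integral \eqref{eq:Sexact}, which contains all orders in $x$ and $\ln(L/R)$. We also obtain the R\'enyi entropies of integer order and the change of the entanglement spectrum.

The calculation has two steps. We first show that, on the lattice, the expansion acts as a perturbation of finite rank, and that first-order perturbation theory therefore determines the spectrum at all times. We then evaluate the required first-order quantity in the continuum for every $\ell$, by reducing it to an integral of two Coulomb wave functions. The setup is that of \cite{Numerical,Probe}, as is the idea of expanding in the flat-space entanglement eigenfunctions. Expressing an entropy as an integral of the logarithm of a determinant is a standard device \cite{JinKorepin,CH}.

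\section{The Discretized Theory}

The scale factor is $a(\tau)=-1/(H\tau)$. We define $h=aH=-1/\tau$, so that $x=h^2R^2$. Following \cite{Probe}, we place each spherical moment of the rescaled field $f=a\phi$ on the lattice $r=j\epsilon$, with Dirichlet conditions at $r=0$ and $r=L=(N+1)\epsilon$. The Hamiltonian of a sector is $\frac12\pi^T\pi+\frac12f^T(K-2h^2)f$, where
\begin{equation}
\epsilon^2K_{ij}=\left(2+\frac{\ell(\ell+1)}{j^2}\right)\delta_{i,j}-\delta_{i,j+1}-\delta_{i+1,j}.
\end{equation}
In this section we use only that $K$ is positive and tridiagonal, so the conclusions also apply to the discretization of \cite{Srednicki,Numerical}.

It is convenient to replace the momenta by $p_j=\pi_j-hf_j$. This canonical transformation acts on each site separately and leaves the entanglement unchanged. For a normal mode of $K$ with eigenvalue $k^2$, the Bunch-Davies mode functions are
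\begin{equation}
f_k=\left(1+\frac{ih}{k}\right)\frac{e^{-ik\tau}}{\sqrt{2k}},\qquad p_k=-ik\,\frac{e^{-ik\tau}}{\sqrt{2k}}.
\end{equation}

The subsystem $A$ consists of the first $n$ sites. For a symmetric $N\times N$ matrix, the subscripts $A$ and $C$ label the diagonal blocks of the subsystem and its complement, and $B$ labels the upper off-diagonal block. With $\Omega=\sqrt K$ we define
\begin{equation}
X=(\Omega^{-1})_A,\qquad P=\Omega_A,\qquad Y=(\Omega^{-3})_A .
\end{equation}
Twice the covariance matrix of $(f,p)$ in $A$ and the symplectic form read
\begin{equation}
\mathcal C=\begin{pmatrix}X+h^2Y&-hX\\-hX&P\end{pmatrix},\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.
\end{equation}
The symplectic eigenvalues $\lambda_i\ge1$ are determined by $\det(\mathcal C+iyJ)=\prod_{i=1}^n(\lambda_i^2-y^2)$. Each of them contributes to the entropy the amount \cite{Sorkin,CH}
\begin{multline}
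\frac{\lambda+1}{2}\ln\frac{\lambda+1}{2}-\frac{\lambda-1}{2}\ln\frac{\lambda-1}{2}\\=\frac12\int_0^1dy\,\ln\frac{\lambda^2-y^2}{1-y^2}.
\end{multline}
Denoting by $\lambda_i^{(0)}$ the eigenvalues for $h=0$, we have
\begin{equation}\label{eq:SD}
\begin{gathered}
\Delta S_\ell=\frac12\int_0^1dy\,\ln D_\ell(y^2),\\
D_\ell(z)=\prod_{i=1}^n\frac{\lambda_i^2-z}{(\lambda_i^{(0)})^2-z}.
\end{gathered}
\end{equation}

The uncertainty relation $X\geq P^{-1}$ implies that the matrices
\begin{equation}
T=(X-zP^{-1})^{-1},\qquad U=(P-zX^{-1})^{-1}
\end{equation}
are positive for $0\le z=y^2<1$. They are related by $U=P^{-1}TX$. Taking the Schur complement of the block $P$ in $\mathcal C+iyJ$, we obtain
\begin{equation}\label{eq:schur}
D_\ell=\det T\,\det\left(T^{-1}+ihyV_1+h^2V_2\right),
\end{equation}
where
\begin{equation}
V_1=P^{-1}X-XP^{-1},\qquad V_2=Y-XP^{-1}X .
\end{equation}

The essential point is that $V_1$ and $V_2$ have very low rank. Let $G=K^{-1}$. The off-diagonal block of $KG=I$ gives $G_B=-K_A^{-1}K_BG_C$. Since $K_B$ has a single nonzero entry, $G_B=v\tilde v^T$ for some vectors $v$ and $\tilde v$. Setting $\xi=\Omega_B\tilde v$, the $A$-blocks of $\Omega^{-1}=G\Omega$ and $\Omega^{-3}=G\Omega G$ become
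\begin{align}
X&=G_AP+v\xi^T=PG_A+\xi v^T,\\
Y&=G_APG_A+G_A\xi v^T+v\xi^TG_A+(\tilde v^T\Omega_C\tilde v)\,vv^T.\nonumber
\end{align}
It follows that
\begin{equation}
\begin{aligned}
V_1&=P^{-1}\xi\,v^T-v\,\xi^TP^{-1},\\
V_2&=\left(\tilde v^T\Omega_C\tilde v-\xi^TP^{-1}\xi\right)vv^T .
\end{aligned}
\end{equation}
Consider the second matrix in Eq.~\eqref{eq:schur} in an orthonormal basis whose first vector is parallel to $v$. Its corner entry is quadratic in $h$, the rest of the first row and column is linear in $h$, and all other entries are independent of $h$. Hence $D_\ell$ is a polynomial in $h$ of degree at most two.

The linear term is proportional to $\tr(TV_1)$, which vanishes because $V_1$ is antisymmetric. The coefficient of $h^2$ is then $\tr(TV_2)+\frac z2\tr(TV_1TV_1)$. Substituting $zV_1=[X,T^{-1}]$ for one of the factors, we find
\begin{multline}
\frac z2\tr(TV_1TV_1)=\tr(V_1TX)\\=\tr(TXP^{-1}X)-\tr(UX).
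\end{multline}
We arrive at the exact identity
\begin{equation}\label{eq:linear}
\begin{gathered}
D_\ell(z)=1+h^2\Phi_\ell(z),\\
\Phi_\ell(z)=\tr(TY)-\tr(UX).
\end{gathered}
\end{equation}
The function $\Phi_\ell$ involves only flat-space quantities. Its residues are, up to a sign, the first-order shifts of the eigenvalues $\lambda_i^2$ considered in \cite{Numerical,Probe}.

For $0\le z<1$ the determinant $D_\ell$ is positive for every $h$, which forces $\Phi_\ell\ge0$. Equations \eqref{eq:SD} and \eqref{eq:linear} then show that, for any lattice size and any $n$, the entropy is a nondecreasing, concave function of $1/\tau^2$. In particular, the first-order correction is an upper bound on the exact one at all times.

\section{The Continuum Limit}

\subsection{The Kernels}

We first take $\epsilon\to0$ at fixed $\ell$, $R$ and $L$. Since the entropy itself diverges, we must check that the traces in Eq.~\eqref{eq:linear} receive no contribution from the cutoff scale. In terms of the normalized modes $e_j$ of $K$, restricted to $A$, and their frequencies $k_j$,
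\begin{equation}\label{eq:modesum}
\Phi_\ell=\sum_j\left(k_j^{-3}\,e_j^TTe_j-k_j^{-1}\,e_j^TUe_j\right).
\end{equation}
Let $b$ and $c$ be vectors supported in $A$, with components $b_j$ and $c_j$ along the normal modes. Then
\begin{equation}\label{eq:var}
\begin{aligned}
e_j^TTe_j&=\max_{b,c}\,(2b_j-Q),\\
e_j^TUe_j&=\max_{b,c}\,(2c_j-Q),
\end{aligned}
\end{equation}
where
\begin{equation}
\begin{aligned}
Q&=b^TXb+c^TPc-2y\,b^Tc\\
&=\sum_i\left(b_i^2/k_i+k_ic_i^2-2y\,b_ic_i\right).
\end{aligned}
\end{equation}
Dropping the condition on the support shows that each of the two terms in Eq.~\eqref{eq:modesum} is at most $k_j^{-2}/(1-y^2)$. As $k_j\ge2j/L$, the sum converges uniformly in $\epsilon$.

For fixed $j$, the lattice mode and its frequency tend to the continuum ones, and so do the maxima \eqref{eq:var}. Indeed, smooth trial functions supported in $(0,R)$ can be sampled on the lattice, which bounds the limit from below. Conversely, the lattice maximizers have bounded $Q$, so a subsequence converges mode by mode to a pair supported in $[0,R]$. All terms of $Q$ are nonnegative, and Fatou's lemma bounds the limit from above. The two bounds agree, because such a pair can be approximated by smooth trial functions through a small rescaling of $r$ followed by smoothing. The bound $\Phi_\ell\le{\rm const}/(1-y^2)$ allows the limit to be taken inside the integral \eqref{eq:SD}. We may therefore replace matrices by kernels, without imposing any boundary condition at the entangling surface.

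We now set $R=1$, restoring it in the final expressions, and consider $\theta=R/L\ll1$. The kernels of the infinite system are
\begin{equation}\label{eq:kernels}
\Omega^m(r,r')=\int_0^\infty dk\,k^me_k(r)e_k(r'),
\end{equation}
with $e_k(r)=\sqrt{2/\pi}\,kr\,j_\ell(kr)$. The wall at $r=L$ adds to the kernel of $(K+\mu^2)^{-1}$ the term
\begin{equation*}
-\sqrt{rr'}\,I_{\ell+\frac12}(\mu r)I_{\ell+\frac12}(\mu r')\frac{K_{\ell+\frac12}(\mu L)}{I_{\ell+\frac12}(\mu L)} .
\end{equation*}
Writing $\Omega^m$ as an integral of the resolvent and rescaling $\mu$ by $L$, we see that the wall changes Eq.~\eqref{eq:kernels} inside $A$ by a smooth kernel of order $\theta^{2\ell+3+m}$. For the kernels that we need this is at most $O(\theta^2)$, except when $\ell=0$ and $m=-3$. In that case, again up to a smooth kernel of order $\theta^2$, one has \cite{Probe}
\begin{multline}\label{eq:Y0}
\pi Y(r,r')=rr'\left(3+2\ln\frac L\pi\right)\\+\frac{(r-r')^2}{2}\ln|r-r'|-\frac{(r+r')^2}{2}\ln(r+r').
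\end{multline}
On the other hand, for $m=2\eta-3$ the integral \eqref{eq:kernels} equals
\begin{equation*}
\frac{\Gamma(2\eta-2)\cos\pi\eta}{\pi}\left[(r+r')^{2-2\eta}-|r-r'|^{2-2\eta}\right].
\end{equation*}
Its expansion for $\eta\to0$ reproduces Eq.~\eqref{eq:Y0} under the replacement
\begin{equation}\label{eq:rule}
\frac1\eta\;\to\;2\ln\frac{L}{\pi R}+2\gamma ,
\end{equation}
where $\gamma$ is Euler's constant. Since $\Phi_0$ is linear in $Y$, we can calculate it by inserting $k^{2\eta}$ in the integral over modes and applying this rule.

The flat-space kernels can be diagonalized, because the vacuum in a ball is conformally related to a thermal state on hyperbolic space \cite{HL,CHM,Huerta}. Let $r=\tanh(u/2)$ and $w=dr/du=(1-r^2)/2$. Let $\chi_\omega(u)$, with $\omega>0$, be the real, regular, $\delta$-normalized eigenfunctions of
\begin{equation}
\mathcal L=-\partial_u^2+\frac{\ell(\ell+1)}{\sinh^2u}
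\end{equation}
with eigenvalue $\omega^2$. With $\lambda=\coth\pi\omega$, the statement is
\begin{equation}\label{eq:XP}
\begin{aligned}
X(r,r')&=\int_0^\infty d\omega\,\frac{\lambda}{\omega}\,\chi_\omega(u)\chi_\omega(u'),\\
P(r,r')&=\int_0^\infty d\omega\,\omega\lambda\,\frac{\chi_\omega(u)\chi_\omega(u')}{w(r)w(r')}.
\end{aligned}
\end{equation}
We define the overlaps
\begin{equation}
\alpha_k(\omega)=\int_0^\infty du\,\chi_\omega e_k,\qquad\beta_k(\omega)=\int_0^1dr\,\chi_\omega e_k .
\end{equation}
The first integral is understood with an infinitesimal damping at large $u$, which does not affect the compactly supported trial functions in Eq.~\eqref{eq:var}. No contribution concentrated at $\omega=0$ arises, because $\alpha_k$ is at most of order $1/\omega$ there, while the transform of a trial function is $O(\omega)$.

In this basis $X-zP^{-1}$ and $P-zX^{-1}$ act as multiplication by $(\lambda-z/\lambda)/\omega$ and $\omega(\lambda-z/\lambda)$, respectively. Equation \eqref{eq:modesum} becomes
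\begin{equation}\label{eq:Phi_overlap}
\Phi_\ell(z)=\int_0^\infty\frac{\lambda\,d\omega}{\omega(\lambda^2-z)}\int_0^\infty\frac{dk}{k^3}\left(\omega^2\alpha_k^2-k^2\beta_k^2\right).
\end{equation}
The order of integration is immaterial, as each of the two terms has a fixed sign and a finite integral.

\subsection{The Correction to the Spectrum}

The overlaps can be found without the explicit form of $\chi_\omega$. The function $e_k(r)$ depends only on $kr$, so it obeys the radial equation in either variable. This gives
\begin{equation}
we_k=We_k,\qquad W=\frac12\left(\partial_k^2+1-\frac{\ell(\ell+1)}{k^2}\right).
\end{equation}
Using $\partial_u=w\partial_r$ and $\sinh u=r/w$, we also find $\mathcal Le_k=w\,(k^2W+k\partial_k)e_k$. We multiply both relations by $\chi_\omega$ and integrate over $u$. Moving $\mathcal L$ onto $\chi_\omega$ produces no boundary terms, because of the regularity at the origin and the damping at infinity. The result is
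\begin{equation}
\beta_k=W\alpha_k,\qquad\omega^2\alpha_k=kW(k\beta_k).
\end{equation}
The combinations $Z_\pm=\omega\alpha_k\pm k\beta_k$ thus obey $kWZ_\pm=\pm\omega Z_\pm$, that is,
\begin{equation}
\partial_k^2Z_\pm+\left(1\mp\frac{2\omega}{k}-\frac{\ell(\ell+1)}{k^2}\right)Z_\pm=0 .
\end{equation}
This is the Coulomb wave equation. Since $Z_\pm=O(k^{\ell+1})$ at small $k$, we have $Z_\pm=n_\pm F_\ell(\pm\omega,k)$, with the regular solution \cite{DLMF}
\begin{multline}
F_\ell(\omega,k)=\frac{2^\ell e^{-\pi\omega/2}|\Gamma(\ell+1+i\omega)|}{\Gamma(2\ell+2)}\,k^{\ell+1}e^{-ik}\\\times{}_1F_1(\ell+1-i\omega;2\ell+2;2ik).
\end{multline}

The constants $n_\pm$ follow from Eqs.~\eqref{eq:kernels} and \eqref{eq:XP} and the completeness of the $e_k$, which imply
\begin{equation}
\int_0^\infty\frac{dk}{k}\,Z_\pm(\omega)Z_\pm(\omega')=2\omega(\lambda\pm1)\,\delta(\omega-\omega').
\end{equation}
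At large $k$ we have $F_\ell(\omega,k)\simeq\sin(k-\omega\ln2k+{\rm const})$, so the same integral of two Coulomb functions equals $\frac\pi2\delta(\omega-\omega')$. Hence $n_\pm^2=4\omega(\lambda\pm1)/\pi$. The two constants have the same sign, because $Z_+-Z_-=O(k^{\ell+2})$. We conclude that
\begin{equation}\label{eq:ZZ}
\omega^2\alpha_k^2-k^2\beta_k^2=\frac{4\omega}{\pi\sinh\pi\omega}\,F_\ell(\omega,k)F_\ell(-\omega,k).
\end{equation}

We apply Kummer's transformation to the second Coulomb function and use Ramanujan's product formula \cite{Bailey},
\begin{multline}
{}_1F_1(a;b;\zeta)\,{}_1F_1(a;b;-\zeta)\\={}_2F_3\!\left(a,b-a;\,b,\frac b2,\frac{b+1}2;\,\frac{\zeta^2}4\right),
\end{multline}
with $a=\ell+1-i\omega$, $b=2\ell+2$ and $\zeta=2ik$. The integral over $k$ is then the standard Mellin transform \cite{DLMF}
\begin{multline}
\int_0^\infty dk\,k^{2\sigma-1}\,{}_2F_3(a_i;b_j;-k^2)\\=\frac{\Gamma(\sigma)}{2}\prod_i\frac{\Gamma(a_i-\sigma)}{\Gamma(a_i)}\prod_j\frac{\Gamma(b_j)}{\Gamma(b_j-\sigma)} .
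\end{multline}
Setting $\sigma=\ell+1-s$ and using the duplication formula, we obtain
\begin{multline}\label{eq:mellin}
\int_0^\infty\frac{dk}{k^{1+2s}}\,F_\ell(\omega,k)F_\ell(-\omega,k)\\=\frac{\sqrt\pi}{4}\,\frac{\Gamma(\ell+1-s)\,|\Gamma(s+i\omega)|^2}{\Gamma(\ell+1+s)\,\Gamma(s)\,\Gamma(s+\frac12)} .
\end{multline}
The integral converges absolutely for $0<s<\ell+1$.

For $\ell\ge1$ we set $s=1$. For $\ell=0$ we set $s=1-\eta$, expand in $\eta$ and apply the rule \eqref{eq:rule}. In both cases the right-hand side becomes $\pi\omega\kappa_\ell(\omega)/(2\sinh\pi\omega)$, where
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa_\ell&=\frac1{\ell(\ell+1)},\qquad\ell\ge1,\\
\kappa_0&=2\ln\frac{L}{2\pi R}+3-2\gamma-2\,{\rm Re}\,\psi(1+i\omega).
\end{aligned}
\end{equation}
Substituting in Eqs.~\eqref{eq:Phi_overlap} and \eqref{eq:ZZ}, and changing the variable to $\Lambda=\coth^2\pi\omega$, we find
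\begin{equation}\label{eq:cauchy}
\Phi_\ell(z)=\frac{R^2}{\pi}\int_1^\infty d\Lambda\,\frac{\omega\,\kappa_\ell(\omega)}{\Lambda-z}.
\end{equation}

This integral can be evaluated by setting $z=\tanh^2\pi t$. The strip $|{\rm Im}\,t|<\frac12$, with $t$ and $-t$ identified, is mapped onto the $z$-plane cut along $[1,\infty)$. The upper side of the cut is $t=\omega+\frac i2$, and $z=\infty$ corresponds to $t=\pm\frac i2$. We claim that
\begin{equation}\label{eq:Phi}
\Phi_\ell=R^2\left(t^2+\frac14\right)g_\ell(t),
\end{equation}
where $g_\ell=1/[\ell(\ell+1)]$ for $\ell\geq1$, and
\begin{multline}\label{eq:g0}
g_0(t)=2\ln\frac{L}{2\pi R}+4-2\gamma\\-\psi\left(\frac32+it\right)-\psi\left(\frac32-it\right).
\end{multline}
The right-hand side of Eq.~\eqref{eq:Phi} is even and analytic in the strip, and is therefore analytic in the cut plane. It is real for real $z<1$, vanishes at $z=\infty$, and grows only as a power of a logarithm at $z=1$. On the upper side of the cut $t^2+\frac14=\omega(\omega+i)$, and the imaginary part is $R^2\omega\kappa_\ell(\omega)$. For $\ell=0$ this follows from $\psi(2-i\omega)=\psi(1-i\omega)+1/(1-i\omega)$. Cauchy's theorem then establishes the equality with Eq.~\eqref{eq:cauchy}.

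The determinant \eqref{eq:linear} is now known for any radius:
\begin{equation}\label{eq:D}
D_\ell=1+x\left(t^2+\frac14\right)g_\ell(t).
\end{equation}
By Eq.~\eqref{eq:SD}, its phase $\delta_\ell(\omega)$ on the cut determines the entanglement spectrum: the expansion changes the density of the levels $\omega$ by $\delta_\ell'(\omega)/\pi$. For $\ell\ge1$, $D_\ell$ is a positive multiple of $(\nu_\ell+i\omega)(\nu_\ell+1-i\omega)$ there, so that
\begin{equation}\label{eq:phase}
\delta_\ell(\omega)=\arctan\frac{\omega}{\nu_\ell}-\arctan\frac{\omega}{\nu_\ell+1}.
\end{equation}

\subsection{The Entropy of Each Sector}

Inserting Eq.~\eqref{eq:D} in Eq.~\eqref{eq:SD}, with $y=\tanh\pi t$, we obtain our main result,
\begin{equation}\label{eq:Sexact}
\Delta S_\ell=\frac\pi2\int_0^\infty\frac{dt}{\cosh^2\pi t}\,\ln\left[1+x\left(t^2+\frac14\right)g_\ell(t)\right].
\end{equation}
The function $g_0$ turns negative at $t$ of order $L/R$, where the large-$L$ kernels are no longer accurate. It is to be replaced by zero from that point on.

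For $\ell\ge1$ the argument of the logarithm is $[t^2+(\nu_\ell+\frac12)^2]/[\nu_\ell(\nu_\ell+1)]$. We use the representation of the Hurwitz zeta function \cite{JB}
\begin{equation}\label{eq:jensen}
(s-1)\,\zeta(s,\nu+1)=\frac\pi2\int_{-\infty}^\infty dt\,\frac{(\nu+\frac12+it)^{1-s}}{\cosh^2\pi t}.
\end{equation}
Its derivative at $s=1$ gives
\begin{equation}\label{eq:digamma}
\frac\pi2\int_0^\infty dt\,\frac{\ln\left[t^2+(\nu+\frac12)^2\right]}{\cosh^2\pi t}=\psi(\nu+1),
\end{equation}
and Eq.~\eqref{eq:main} follows.

The only approximation in Eq.~\eqref{eq:Sexact} is the neglect of the $O(\theta^2)$ corrections to the kernels, whose effect we now bound at fixed $\ell$. Since $Q\ge(1-y)(b^TXb+c^TPc)$, they change the maxima \eqref{eq:var} by a relative amount $O(\theta^2/(1-y))$. Each trace in Eq.~\eqref{eq:linear} is $O(R^2g_\ell(0)/(1-y))$. For $1-y\geq C\theta$, with $C$ a large constant, $g_\ell(t)$ is comparable to $g_\ell(0)$, so the relative error of $\Phi_\ell$ is $O(\theta^2/(1-y)^2)$. This also bounds the error of $\ln D_\ell$ for every $x$, and it integrates to $O(\theta)$. On the remaining interval, both the exact and the approximate $\ln D_\ell$ lie between zero and $\ln[1+O(xg_\ell(0)/(1-y))]$. The total error is therefore
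\begin{equation}\label{eq:error}
O\!\left(\frac RL\,\ln\frac{(1+x)L}{R}\right).
\end{equation}
Neither $x$ nor $x\ln(L/R)$ is required to be small.

The R\'enyi entropies of integer order $q\geq2$ follow from the same determinant. Each eigenvalue contributes to $\tr\rho^q$ the factor
\begin{equation*}
\frac{2^q}{(\lambda+1)^q-(\lambda-1)^q}=\frac{2^{q-1}}{q}\prod_{j=1}^{q-1}\left(\lambda^2+\cot^2\frac{\pi j}{q}\right)^{-\frac12}.
\end{equation*}
We thus need $D_\ell$ at $z=-\cot^2(\pi j/q)$, that is, at $t_j=i(j/q-\frac12)$. Each trace in Eq.~\eqref{eq:linear} is a sum of poles on $[1,\infty)$ with residues of one sign, so its convergence on $[0,1)$ extends to the cut plane by Vitali's theorem. Hence
\begin{equation}
\Delta S_\ell^{(q)}=\frac{1}{2(q-1)}\sum_{j=1}^{q-1}\ln\left[1+x\,\frac{j(q-j)}{q^2}\,g_\ell(t_j)\right].
\end{equation}

\subsection{The Total Entropy}

At large $\ell$, Eq.~\eqref{eq:main} behaves as
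\begin{equation}
\Delta S_\ell=\frac{x}{6\ell(\ell+1)}-\frac{x^2}{30\ell^2(\ell+1)^2}+O\!\left(\frac{x^3}{\ell^6}\right).
\end{equation}
Only the first term makes the sum \eqref{eq:sum} diverge. Cutting the sum off at $\ell=R/\epsilon$ and dropping terms that vanish with $\epsilon$, we obtain
\begin{equation}\label{eq:total}
S^{\rm dS}=S^{\rm flat}+\frac x3\ln\frac R\epsilon+c_\epsilon x+\Delta S_0+\Sigma(x),
\end{equation}
where $c_\epsilon=(2\gamma-1)/6$ and
\begin{equation}
\Sigma(x)=\sum_{\ell=1}^\infty(2\ell+1)\left[\Delta S_\ell-\frac{x}{6\ell(\ell+1)}\right]
\end{equation}
is convergent. For small radii, $\Sigma=-x^2/30+O(x^3)$.

Equation \eqref{eq:total} is defined by taking the continuum limit in each sector before summing. Power counting indicates that a different regulator, such as summing over all $\ell$ on a fixed lattice, changes only the nonuniversal constant $c_\epsilon$. We have not established the uniformity in $\ell$ that a proof of this would require.

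For large radii it is convenient to sum under the integral \eqref{eq:Sexact}. The logarithm is then replaced by
\begin{equation*}
\mathcal G(M)=\sum_{\ell=1}^\infty(2\ell+1)\left[\ln\left(1+\frac{M}{\ell(\ell+1)}\right)-\frac{M}{\ell(\ell+1)}\right],
\end{equation*}
evaluated at $M=x(t^2+\frac14)$. Partial fractions give
\begin{equation}
\mathcal G'(M)=1-2\gamma-\sum_\pm\psi\left(\frac32\pm\sqrt{\frac14-M}\right),
\end{equation}
and integrating the large-$M$ expansion yields
\begin{equation*}
\mathcal G=-M\ln M+2(1-\gamma)M-\frac23\ln M+\mathcal G_0+O\!\left(\frac1M\right).
\end{equation*}
Up to a term linear in $M$, $\mathcal G$ equals $\ln\det'(M-\nabla^2)-\ln\det'(-\nabla^2)$ on the unit two-sphere, with zeta regularization and the $\ell=0$ mode omitted. The heat-kernel expansion of the first term contains no constant. The known value of the second \cite{OPS} gives $\mathcal G_0=4\zeta'(-1)-\frac12$. The integrals over $t$ follow from the derivatives of Eq.~\eqref{eq:jensen} at $\nu=0$ and $s=1,0,-1$. The result is
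\begin{multline}\label{eq:large}
\Sigma(x)=-\frac x6\ln x+c_\infty x-\frac13\ln x\\+\frac{2\gamma}{3}+2\zeta'(-1)-\frac14+O\!\left(\frac1x\right),
\end{multline}
with $c_\infty=\frac12\ln2\pi+2\zeta'(-1)-\frac\gamma3-\frac1{12}$.

\section{Discussion}

The result can be compared with earlier work in three independent ways. First, Eqs.~\eqref{eq:SD} and \eqref{eq:cauchy} give the $O(x)$ term of $\Delta S_0$ as $\pi x\int_0^\infty d\omega\,\omega^2\kappa_0/\sinh^2\pi\omega$. The required integrals are
\begin{equation*}
\int_0^\infty\!\frac{\pi\omega^2\,d\omega}{\sinh^2\pi\omega}\left\{1,\ \gamma+{\rm Re}\,\psi(1+i\omega)\right\}=\left\{\frac16,\ \frac1{36}\right\}.
\end{equation*}
The second becomes elementary upon writing $\gamma+{\rm Re}\,\psi(1+i\omega)=\int_0^\infty du\,(1-\cos\omega u)/(e^u-1)$. We recover Eq.~\eqref{eq:source}, including the constant $4/9$.

Second, $\ln R$ cancels at this order between the $\ell=0$ sector and the others in Eq.~\eqref{eq:total}. What remains is the term $\frac x3\ln(L/\epsilon)$ found numerically in \cite{Numerical}.

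The third check is not perturbative. For $x=1$ we have $\nu_\ell=\ell$, and Eq.~\eqref{eq:phase} should describe the static patch. There, the phase of a regular mode near the horizon is that of $1/[\Gamma(\frac{\ell+\Delta+i\omega}2)\Gamma(\frac{\ell+3-\Delta+i\omega}2)]$, up to a factor independent of the mass, where $m^2=\Delta(3-\Delta)H^2$. The ratio of these expressions for the minimally coupled field, $\Delta=0$, and the conformal one, $\Delta=1$, is $(\ell+i\omega)/(\ell+1+i\omega)$. Its phase is exactly $\delta_\ell$.

The dependence on the size of the overall system persists at all times, as anticipated in \cite{Probe}, but it changes form. To leading order in the large logarithm, $g_0\simeq2\ln(L/R)$. Then $\Delta S_0$ is also given by the first line of Eq.~\eqref{eq:main}, with
\begin{equation}
\nu_0(\nu_0+1)=\frac{1}{2x\ln(L/R)},
\end{equation}
up to $O(1/\ln(L/R))$ and the error \eqref{eq:error}. Therefore
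\begin{equation}\label{eq:crossover}
\Delta S_0\simeq\begin{cases}\dfrac x3\ln\dfrac LR,& x\ln\dfrac LR\ll1,\\[10pt]\dfrac12\ln\left(2x\ln\dfrac LR\right)-\gamma,& x\ln\dfrac LR\gg1.\end{cases}
\end{equation}
The entropy of any ball, however small, diverges for $L\to\infty$, but only as $\frac12\ln\ln L$. The coefficient depends neither on $R$ nor on $H$.

This behavior has a simple origin. The logarithm in Eq.~\eqref{eq:Y0} multiplies the rank-one kernel $rr'$, which corresponds to a homogeneous field with the familiar variance $(H/2\pi)^2\ln(L/R)$ \cite{VF}. Inside the ball, increasing $L$ amounts to averaging the state over a random constant shift of $\phi$. A single Gaussian variable of large variance contributes one half of the logarithm of that variance. The same mechanism produces the known double logarithm of a light scalar in $1+1$ dimensions \cite{CH}. Up to power corrections, the modes far beyond the horizon affect the entropy of the ball only through this one number.

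For superhorizon radii, the terms $\frac x3\ln(R/\epsilon)$ and $-\frac x6\ln x$ combine into $-\frac x3\ln(H\epsilon_p)$, where $\epsilon_p=a\epsilon$. There is no volume term, and the entropy takes the general form proposed in \cite{MP}, supplemented by $\frac12\ln\ln(L/R)$. At fixed $L/R$, Eqs.~\eqref{eq:large} and \eqref{eq:crossover} add $\frac13\ln(HR_p)$ to the flat-space logarithm, so that the coefficient of $\ln R_p$ is $29/90$. The continuation in the mass gave the conformal value $-1/90$ \cite{MP}. It relied on the explicitly stated assumption that the supercurvature mode of a light field does not contribute, a point also raised in \cite{KST}. This mode is the natural source of the difference, although our method does not isolate it.

The derivation depends on the factor $1+ih/k$ in the mode function, through which the Bunch-Davies state differs from the flat one only by the Green function of the Laplacian. The same calculation therefore does not apply directly to a generic mass, or to slow-roll backgrounds. Equation \eqref{eq:D} provides an exact starting point for treating such effects perturbatively at any radius.

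\end{document}
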